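\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Comm}{\mathrm{Comm}}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Margolis: a group of type $FP_{n+1}^{\Z_2}$ splits if it contains a coarse $PD_n^{\Z_2}$ subspace $W$ with three essential, coarse disjoint, coarse complementary components. A few cochain computations replace the coarse Mayer--Vietoris sequence. A minimal cut argument replaces the appeal to Kropholler's conjecture, whose published proof has a gap. We also obtain a stronger conclusion: the edge group is at finite Hausdorff distance from $W$.
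\end{abstract}
\title[Minimal Cuts and Splittings over Coarse $PD_n^{\Z_2}$ Groups]{Minimal Cuts and Group Splittings over Coarse Poincar\'e Duality Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A group $G$ \emph{splits} over a subgroup $H$ if it is an HNN extension $A*_H$, or an amalgam $A*_HB$ with $A\neq H\neq B$. Some splittings can be seen in the Cayley graph. By Stallings' theorem \cite{Sta}, a finitely generated group splits over a finite subgroup exactly when it has at least two ends. Papasoglu \cite{Pap} showed that a one-ended finitely presented group that is coarsely separated by a line either splits over a two-ended subgroup or is virtually a surface group. This paper concerns the higher dimensional analogue due to Margolis \cite{Mar}, in which the line becomes a coarse $PD_n^{\Z_2}$ space in the sense of Kapovich and Kleiner \cite{KK}.

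Give $G$ a word metric, and write $N_r(W)$ for the closed $r$-neighbourhood of $W\subseteq G$. A set $C\subseteq G$ is a \emph{coarse complementary component} of $W$ if all edges of the Cayley graph that leave $C$ lie in some $N_r(W)$. It is \emph{deep} if it lies in no $N_r(W)$. Several such sets are \emph{coarse disjoint} if none of their pairwise intersections is deep. Roughly, $C$ is \emph{essential} if $W$ bounds in $C$, as $\mathbb{R}^n$ bounds a half-space; see Definition \ref{def:essential}.

\begin{thm}\label{thm:main}
Let $n\geq 1$, and let $W$ be a coarse $PD_n^{\Z_2}$ subspace of a group $G$ of type $FP_{n+1}^{\Z_2}$. If $W$ has three essential, coarse disjoint, coarse complementary components, then $G$ splits over a subgroup at finite Hausdorff distance from $W$.
\end{thm}

The main theorem of \cite{Mar} has these hypotheses, and concludes that $G$ splits over a subgroup contained in some $N_r(W)$. (For $n=0$ the set $W$ is finite, essential must be read as deep, and the statement is a case of Stallings' theorem.)

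The argument in \cite{Mar} has two parts. The first develops a quantitative coarse Mayer--Vietoris sequence and uses it to find a subgroup $H$ close to $W$, together with an $H$-almost invariant set. The second applies Kropholler's conjecture, quoted from \cite{Dun17}. Margolis later found a gap in \cite{Dun17} (see \cite{Dun22,Pet}), and to our knowledge the conjecture is still open. An alternative ending in \cite{Mar}, based on \cite{DR,DS}, is unaffected, but it needs the extra hypothesis that no infinite index subgroup of $H$ coarsely separates $G$. Petrosyan's cases of the conjecture \cite{Pet} also need extra hypotheses, on intersections of conjugates of $H$. We know of no earlier proof of the full statement that avoids the conjecture.

We use the following criterion instead. Call a coarse complementary component $C$ of $H$ \emph{thick} if for every $a$ there is a set $U\subseteq C\setminus N_a(H)$, connected in the Cayley graph, such that $H\subseteq N_b(U)$ for some $b$.

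\begin{thm}\label{thm:criterion}
Let $H$ be a finitely generated subgroup of a group $G$ of type $FP_2^{\Z_2}$. Suppose that:
\begin{enumerate}
\item[(H1)] there is a coarse complementary component $C$ of $H$ such that $HC=C$ and both $C$ and $G\setminus C$ are thick;
\item[(H2)] for every coarse complementary component $C$ of $H$ and every $g\in G$, one of the sets $gH\cap C$ and $gH\setminus C$ lies in some $N_r(H)$;
\item[(H3)] no conjugate of $H$ is commensurable to an infinite index subgroup of $H$.
\end{enumerate}
Then $G$ splits over a subgroup commensurable to $H$.
\end{thm}

To prove this, we choose $C$ as in (H1) with the smallest possible boundary. If $g$ does not commensurate $H$, then one of the four corners of $C$ and $gC$ is attached to the rest of $G$ along an infinite index subgroup of $H$. By thickness, we can cut away $H$-translates of this corner without losing (H1). Minimality then forces the corner to be empty. A standard extension of Stallings' theorem (Theorem \ref{thm:niblo}) now gives the splitting. It is the only splitting theorem that we need.

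Several of the ideas are borrowed. The cohomology classes of Section \ref{sec:subgroup}, and the use of a third component to prevent crossing, come from \cite{Mar}. Recovering $H$ as a stabiliser of such classes is Kleiner's method of mobility sets, as presented there. Our contribution to this half is to work directly with the cochains of one free resolution, which removes the need for Rips complexes and exact sequences. Conditions (H1) and (H2) are variants of Vavrichek's deep and non-crossing conditions \cite{Vav}, and (H3) is a familiar consequence of coarse duality \cite{KK}. In Section \ref{sec:splitting}, the choice of corner is Kropholler's \cite{Kro}. The exchange argument is modelled on least area surfaces \cite{FHS} and minimal tracks \cite{Dun85}, and breaking ties by counting more distant pairs of vertices goes back to Bergman \cite{Ber}. The step that lets us drop all hypotheses on infinite index subgroups separating $G$ is Lemma \ref{lem:coarea}, an application of the discrete coarea formula.

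Section \ref{sec:prelim} contains the definitions. In Section \ref{sec:subgroup} we construct $H$ and verify (H1)--(H3), and in Section \ref{sec:splitting} we prove both theorems. Appendix \ref{app} recalls how the case of Theorem \ref{thm:niblo} that we use follows from the existence of structure trees.

\section{Coarse Geometric Preliminaries}\label{sec:prelim}

\subsection{Coarse Complementary Components}
Let $G$ be a finitely generated group with word metric $d$. An \emph{edge} is an ordered pair $(x,y)$ with $d(x,y)=1$. For $C\subseteq G$, put $C^*=G\setminus C$ and let $\delta C$ be the set of edges that start in $C$ and end in $C^*$.

We call $C$ an \emph{$a$-component} of $W$ if all endpoints of edges of $\delta C$ lie in $N_a(W)$. In that case every connected set avoiding $N_a(W)$ lies in $C$ or in $C^*$, and
\begin{equation}\label{eq:nbhd}
N_r(C)\subseteq C\cup N_{a+r}(W)\quad\text{for all } r.
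\end{equation}
A coarse complementary component is an $a$-component for some $a$. These sets form a Boolean algebra, which is unchanged if $W$ is replaced by a set at finite Hausdorff distance.

Let $K\leq G$. A subset of $G$ or of $G\times G$ is \emph{$K$-finite} if it meets only finitely many orbits of the left action of $K$. For a subset of $G$, this means that it lies in some $N_r(K)$. Both actions are free, so for $H,H'\leq G$,
\begin{equation}\label{eq:orbits}
\text{an $H$-orbit and an $H'$-orbit meet in at most one $(H\cap H')$-orbit.}
\end{equation}
Subgroups $H$ and $H'$ are \emph{commensurable} if $H\cap H'$ has finite index in both; they are then at finite Hausdorff distance. The group of all $g$ such that $gHg^{-1}$ is commensurable to $H$ is denoted by $\Comm_G(H)$. Note that $gH$ and $gHg^{-1}$ are always at finite Hausdorff distance.

Sets $A,B\subseteq G$ are \emph{nested} if one of the \emph{corners} $A\cap B$, $A\cap B^*$, $A^*\cap B$, $A^*\cap B^*$ is empty.

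\begin{thm}[{\cite[Theorem B]{Nib}; see also \cite{SS} and \cite[Theorem 4.2]{NSSS}}]\label{thm:niblo}
Let $H\leq G$ be finitely generated groups, and let $C\subseteq G$ be a non-trivial $H$-almost invariant set: that is, $HC=C$, the set $\delta C$ is $H$-finite, and neither $C$ nor $C^*$ is $H$-finite. If $C$ and $gC$ are nested for all $g\notin\Comm_G(H)$, then $G$ splits over a subgroup commensurable to $H$.
\end{thm}

\subsection{Metric Complexes and Coarse Cohomology}
All coefficients are in $\Z_2$, and $n\geq1$ is fixed. We recall the language of \cite{KK,Mar}, for subspaces of $G$ only.

Consider vector spaces with bases whose elements, called \emph{cells}, are each located at a point of $G$, with boundedly many at each point. The \emph{support} of a vector is the set of locations of its cells. A linear map has \emph{finite displacement} if there is a $c$ such that each cell, located at $x$ say, has image supported in $N_c(x)$. For graded maps, $c$ may depend on the degree.

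A \emph{metric complex over $X\subseteq G$} is a chain complex $E=(E_k)_{k\geq0}$ of such spaces, with all cells located in $X$, such that $\partial$ has finite displacement and sending every $0$-cell to $1$ is an augmentation. It is \emph{uniformly $n$-acyclic} if every point of $X$ carries a $0$-cell, and for every $r$ there is an $s$ with the following property: for $k\leq n$ and $x\in X$, every reduced $k$-cycle supported in $N_r(x)$ bounds a chain supported in $N_s(x)$.

We write $E^k_c$ for the finitely supported $k$-cochains, $\delta$ for the coboundary, and $H^k_c(E)$ for the resulting cohomology. The dual $f^*$ of a finite displacement map $f$ preserves finite supports and has finite displacement. A \emph{comparison map} between metric complexes is an augmentation preserving chain map of finite displacement, defined in degrees at most $n+1$. The next lemma is the usual acyclic carrier argument.

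\begin{lem}\label{lem:compare}
Let $D$ and $E$ be metric complexes over $X$ and $Y$, where $X\subseteq N_r(Y)$ and $E$ is uniformly $n$-acyclic. Then there is a comparison map $D\to E$. For any two such maps $f,f'$ there are finite displacement maps $h:D_k\to E_{k+1}$, for $k\leq n$, such that
\begin{equation}\label{eq:homotopy}
f^*\tau+f'^*\tau=h^*\delta\tau+\delta h^*\tau\quad\text{for all }\tau\in E^n_c.
\end{equation}
\end{lem}
\begin{proof}
Send each $0$-cell to a $0$-cell within distance $r$. Inductively, for a cell $\sigma$ of positive degree at most $n+1$, the chain $f\partial\sigma$ is a reduced cycle supported uniformly near $\sigma$. Let $f\sigma$ be a chain that it bounds, again supported uniformly near $\sigma$. In the same way, for $\sigma$ of degree at most $n$, choose $h\sigma$ with boundary $f\sigma+f'\sigma+h\partial\sigma$. Dualising gives \eqref{eq:homotopy}.
\end{proof}

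If $X$ carries a uniformly $n$-acyclic metric complex $E$, its $n$th \emph{coarse cohomology} is $H^n_{\mathrm{coarse}}(X)=H^n_c(E)$. By Lemma \ref{lem:compare} this is independent of $E$, and inclusions induce well-defined maps by means of comparison maps.

\subsection{Coarse Poincar\'e Duality}
A subspace $W\subseteq G$ is a \emph{coarse $PD_n^{\Z_2}$ space} if it carries a metric complex $D$ that is uniformly $k$-acyclic for all $k$, together with finite displacement chain maps $P:D^{n-\bullet}_c\to D_\bullet$ and $\bar P:D_\bullet\to D_c^{n-\bullet}$ that are inverse up to finite displacement homotopies. We use two consequences.
\begin{enumerate}
\item[(D1)] We have $H^n_c(D)\cong\Z_2$. For each $w\in W$, the generator is represented by a cocycle $\omega_w$ supported within a uniformly bounded distance of $w$.
\item[(D2)] There is a finite displacement map $\Phi:D^{n+1}_c\to D^n_c$ such that $\tau+\Phi\delta\tau$ is a cocycle for every $\tau\in D^n_c$.
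\end{enumerate}
For (D1), note that $H_0(D)\cong\Z_2$, and apply $\bar P$ to a $0$-cell at $w$. For (D2), let $\Phi$ be the homotopy from $\bar PP$ to the identity. Then $\tau+\Phi\delta\tau=\bar PP\tau+\delta\Phi\tau$, which is a cocycle because the $0$-chain $P\tau$ is a cycle.

\begin{defn}[{\cite[Section 6.1]{Mar}}]\label{def:essential}
A coarse complementary component $C$ of $W$ is \emph{essential} if inclusion induces the zero map $H^n_{\mathrm{coarse}}(C\cup W)\to H^n_{\mathrm{coarse}}(W)$.
\end{defn}

Here, as in \cite{Mar}, the definition presupposes a uniformly $n$-acyclic metric complex over $C\cup W$.

\section{Constructing a Subgroup}\label{sec:subgroup}

In this section $G$ and $W$ are as in Theorem \ref{thm:main}, and $D$ is the complex over $W$ described above.

\subsection{The Class of a Component}
Choose an exact sequence
\[F_{n+1}\to\dots\to F_0=\Z_2G\to\Z_2\to0\]
in which the $F_k$ are finitely generated free $\Z_2G$-modules \cite[VIII.4]{Bro}. For each free generator $\sigma$, locate the cell $g\sigma$ at $g$. This makes $F$ a metric complex over $G$. It is uniformly $n$-acyclic, because $G$ acts transitively on itself and each ball supports only finitely many chains.

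Write $[\mu]$ for the class of $\mu\in F^{n+1}_c$ in the $G$-module $F^{n+1}_c/\delta F^n_c$. For a cochain $\mu$ and a set $C\subseteq G$, let $\mu|_C$ agree with $\mu$ on the cells located in $C$ and be zero on all others. We say that $\mu$ \emph{vanishes on $C$} if $\mu|_C=0$.

Fix a comparison map $\iota:D\to F$, with image supported in $N_{r_0}(W)$. Call $\tau\in F^n_c$ \emph{$r$-closed} if $\delta\tau$ vanishes on $N_r(W)$, where we always take $r\geq r_0$. Then $\iota^*\tau$ is a cocycle. Its class in $H^n_c(D)\cong\Z_2$ is the \emph{value} of $\tau$. The value is additive.

\begin{lem}\label{lem:value}\leavevmode
\begin{enumerate}
\item For every $r$ there is a $b$ such that, for each $w\in W$, there is an $r$-closed $\tau$ of value $1$ with $\delta\tau$ supported in $N_b(w)$.
\item For every $a$ there is an $r$ such that $[(\delta\tau)|_C]=0$ whenever $C$ is an $a$-component of $W$ and $\tau$ is $r$-closed of value $0$.
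\item If $C$ is essential, there is an $r$ such that $\tau\in F^n_c$ has value $0$ whenever $\delta\tau$ vanishes on $C\cup N_r(W)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $r\geq r_0$, let $F(r)$ be the subcomplex spanned by the cells located in $N_r(W)$ and their iterated faces, a face of $\sigma$ being a cell that occurs in $\partial\sigma$. It contains the image of $\iota$ and lies over a neighbourhood of $W$. Lemma \ref{lem:compare} gives a comparison map $p:F(r)\to D$.

(1): Let $\tau$ be the cocycle $p^*\omega_w$ of $F(r)$, extended by zero to $F$. It is $r$-closed and is supported uniformly near $w$. Applying \eqref{eq:homotopy} to $p\iota$ and $\mathrm{id}_D$ shows that $\iota^*\tau=(p\iota)^*\omega_w$ is cohomologous to $\omega_w$.

(2): Let $c\geq r_0$ bound the displacement of $\partial$ in $F$. Apply \eqref{eq:homotopy} to the inclusion $F(a+c)\to F$ and to $\iota p$. On $F(a+c)$ we get
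\[\tau=p^*\iota^*\tau+h^*\delta\tau+\delta h^*\tau.\]
The first term on the right is a coboundary, since $\tau$ has value $0$. The second is zero if $r$ is large enough in terms of $a$. Thus, after adding an element of $\delta F^{n-1}_c$ to $\tau$, we may assume that $\tau$ vanishes on $N_{a+c}(W)$. A ball of radius $c$ about a point of the support of $\tau$ now lies in $C$ or in $C^*$. Hence $(\delta\tau)|_C=\delta(\tau|_C)$.

(3): Let $E$ be a uniformly $n$-acyclic metric complex over $C\cup W$, and choose comparison maps $u:D\to E$ and $v:E\to F$. Let $h$ be given by Lemma \ref{lem:compare} for $vu$ and $\iota$. If $r$ is large, then by \eqref{eq:nbhd} the images of $v$ and $h$ are supported in $C\cup N_r(W)$. So $v^*\tau$ is a cocycle, and $\iota^*\tau$ is cohomologous to $u^*v^*\tau$. The latter is a coboundary because $C$ is essential.
\end{proof}

For a coarse complementary component $C$ of $W$, define
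\[\alpha(C)=[(\delta\tau)|_C],\]
where $\tau$ is $r$-closed of value $1$ and $r$ is as in Lemma \ref{lem:value}(2). That lemma shows that the choice of $\tau$ does not matter. Since $[\delta\tau]=0$, we have $\alpha(C^*)=\alpha(C)$. By Lemma \ref{lem:value}(1), there is a $b=b(C)$ such that
\begin{equation}\label{eq:mobile}
\text{for every $w\in W$, the class $\alpha(C)$ has a representative supported in $C\cap N_b(w)$.}
\end{equation}

\subsection{Three Essential Components}
Let $C_1,C_2,C_3$ be the three given components, and put $\alpha_i=\alpha(C_i)$. Fix $b$ so that \eqref{eq:mobile} holds for all three. Fix $s$ so large that they are $s$-components, that their pairwise intersections lie in $N_s(W)$, and that Lemma \ref{lem:value}(3) holds for each with $r=s$. A ball that avoids $N_s(W)$ then meets at most one $C_i$.

\begin{lem}\label{lem:nonzero}
If $i\neq j$, then no representative of $\alpha_i$ vanishes on $C_i\cup C_j\cup N_s(W)$. In particular, $\alpha_i\neq0$.
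\end{lem}
\begin{proof}
Suppose $\nu$ is such a representative. Then $(\delta\tau)|_{C_i}+\nu=\delta\rho$ for some $\rho\in F^n_c$ and some $s$-closed $\tau$ of value $1$. Now $\delta\rho$ vanishes on $C_j\cup N_s(W)$, and $\delta(\tau+\rho)$ vanishes on $C_i\cup N_s(W)$. By Lemma \ref{lem:value}(3), both $\rho$ and $\tau+\rho$ have value $0$. Hence so does $\tau$, a contradiction.
\end{proof}

\begin{prop}\label{prop:subgroup}
There is a finitely generated subgroup $H\leq G$, at finite Hausdorff distance from $W$, that satisfies \textup{(H1)--(H3)}.
\end{prop}
\begin{proof}
Let $H$ be the stabiliser of the ordered triple $(\alpha_1,\alpha_2,\alpha_3)$. Let $M$ be the set of $x\in G$ such that each $\alpha_i$ has a representative supported in $N_b(x)$. By \eqref{eq:mobile} and Lemma \ref{lem:nonzero},
\[W\subseteq M\subseteq N_{s+b}(W).\]
Only finitely many cochains are supported in $N_b(1)$. So $x\in M$ if and only if $x^{-1}(\alpha_1,\alpha_2,\alpha_3)$ belongs to a certain finite set. Thus $M$ is a non-empty finite union of cosets $Hx$, and $H$ is at finite Hausdorff distance from $W$.

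Since $\tilde H_0(D)=0$, any two points of $W$ are joined by a sequence in $W$ with uniformly bounded steps. The same is then true of $H$, so $H$ is finitely generated.

(H1): Suppose $\alpha(C)\neq0$, and let $a$ be so large that $C$ is an $a$-component of $H$. The connected components $U$ of $G\setminus N_a(H)$ are all $(a+1)$-components of $H$. Hence a single $\tau$ computes $\alpha(C)$ and all the $\alpha(U)$, and we may take $\delta\tau$ to vanish on $N_a(H)$. Then $(\delta\tau)|_C$ is a finite sum of terms $(\delta\tau)|_U$ with $U\subseteq C$. One of these $U$ has $\alpha(U)\neq0$, and by \eqref{eq:mobile} some neighbourhood of this $U$ contains $H$. Therefore $\alpha(C)\neq 0$ implies that $C$ is thick.

Applied to $C_1$, this argument gives a connected component $U$ of some $G\setminus N_a(H)$ with $\alpha(U^*)=\alpha(U)\neq0$ and $H\subseteq N_{b'}(U)$ for some $b'$. Both $U$ and $U^*$ are thick. The $H$-translates of $U$ are equal or disjoint and all meet $N_{b'}(1)$, so there are finitely many. Replacing $H$ by the finite index subgroup that preserves $U$, we obtain (H1).

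(H2): Let $C$ be an $a$-component of $W$, and take $r\geq\max(a,s)$ as in Lemma \ref{lem:value}(2). If (H2) fails for $C$ and $g$, then $gW$ contains points $x\in C$ and $y\in C^*$ outside $N_{r+b}(W)$. By \eqref{eq:mobile}, the class $g\alpha_1$ has representatives $\mu$ and $\nu$ supported in $N_b(x)\subseteq C$ and $N_b(y)\subseteq C^*$ respectively. Write $\mu+\nu=\delta\rho$, so that $\rho$ is $r$-closed. One of the three $C_i$ misses both balls, so $\rho$ has value $0$ by Lemma \ref{lem:value}(3). Lemma \ref{lem:value}(2) now gives $g\alpha_1=[\mu]=[(\delta\rho)|_C]=0$, contradicting Lemma \ref{lem:nonzero}.

(H3): Suppose $gHg^{-1}$ is commensurable to $K\leq H$. Then $gW$ is at finite Hausdorff distance from $K$, and so lies in a neighbourhood of $W$. Translating $D$ gives a complex $gD$ over $gW$, and there is a comparison map $f:gD\to D$. Repeat the proof of Lemma \ref{lem:value}(1) with $f$ in place of $\iota$. For any large $r$ it gives $\tau\in D^n_c$ such that $\delta\tau$ vanishes on $N_r(gW)$ and $f^*\tau$ represents the generator of $H^n_c(gD)$.

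If $r$ is large enough, then $f^*\Phi\delta\tau=0$, so $f^*$ takes the cocycle $\tau+\Phi\delta\tau$ of (D2) to $f^*\tau$. Thus $f^*$ is non-zero on $H^n_c(D)\cong\Z_2$, and $f^*\omega_w\neq0$ for every $w\in W$. It follows that $W$ lies in a neighbourhood of $gW$. Hence $H$ is $K$-finite, that is, $K$ has finite index in $H$.
\end{proof}

\section{Constructing a Splitting}\label{sec:splitting}

Now let $G$ and $H$ be as in Theorem \ref{thm:criterion}. As $G$ is of type $FP_2^{\Z_2}$, the module of mod $2$ cycles of its Cayley graph is finitely generated \cite[VIII.4]{Bro}. So there is an integer $\ell\geq1$ such that every closed path is a mod $2$ sum of closed paths of length at most $\ell$.

\subsection{Minimal Cuts}
A \emph{cut} is a set $C$ as in (H1). For $K\leq G$ and $K$-invariant sets $X,Y\subseteq G$, let $e^K_r(X,Y)$ be the number of $K$-orbits of pairs $(x,y)\in X\times Y$ with $d(x,y)\leq r$. This is symmetric, and additive over disjoint unions. If $C$ is a cut, then $e_r^H(C,C^*)$ is finite, since the pairs counted lie in a neighbourhood of $H$.

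Let $m$ be the least value of $e^H_1(C,C^*)$ over all cuts, and put
\[R=(m^2+1)\ell+1,\qquad \|X,Y\|_K=\big(e_1^K(X,Y),\,e_R^K(X,Y)\big).\]
We order $\Z^2$ lexicographically. This order respects addition and well-orders $\mathbb{N}^2$, so some cut minimises $\|C,C^*\|_H$. We call such a cut \emph{minimal}. If $C$ is minimal, then $\delta C$ consists of $m$ orbits of $H$. Moreover $C^*$ is minimal, and $gC$ is a minimal cut for $gHg^{-1}$, with the same $m$ and $R$.

\begin{defn}
Let $K$ be an infinite index subgroup of $H$. A coarse complementary component $X$ of $H$ is \emph{$K$-small} if $KX=X$ and $X\cap N_r(H)$ is $K$-finite for every $r$.
\end{defn}

For such a set, $\|X,X^*\|_K$ is finite. The next lemma says that a minimal cut cannot be improved by removing a $K$-small set, even though the result need not be $H$-invariant.

\begin{lem}\label{lem:coarea}
If $C$ is a minimal cut and $X\subseteq C$ is $K$-small, then
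\[\|X,C^*\|_K\leq\|X,C\setminus X\|_K.\]
\end{lem}
\begin{proof}
For $x\in G$, let $f(x)$ be the number of cosets $hK\in H/K$ with $x\in hX$. This is the number of $K$-orbits in $Hx\cap X$, so it is finite. The function $f$ is $H$-invariant and vanishes on $C^*$. For $j\geq1$, put $X_j=\{x\mid f(x)\geq j\}$. Every edge of $\delta X_j$ lies in an $H$-translate of $\delta X$, so $X_j$ is an $H$-invariant coarse complementary component of $H$.

We claim that $C\setminus X_j$ is a cut. Its complement contains $C^*$ and so is thick. Let $a$ be so large that $X$ is an $a$-component of $H$, and choose a connected set $U\subseteq C\setminus N_a(H)$ with $H\subseteq N_b(U)$. If $U$ met some $hX$, it would lie in $hX$. Then $H$ would lie in $N_b(X)$, and hence in the $b$-neighbourhood of the $K$-finite set $X\cap N_b(H)$. This is impossible, as $K$ has infinite index. So $U\subseteq C\setminus X_j$, which proves the claim.

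Comparing the minimal cut $C$ with $C\setminus X_j$, and cancelling $\|C\setminus X_j,C^*\|_H$, we obtain $\|X_j,C^*\|_H\leq\|X_j,C\setminus X_j\|_H$. It remains to justify the outer two relations in
\[\|X,C^*\|_K=\sum_{j\geq1}\|X_j,C^*\|_H\leq\sum_{j\geq1}\|X_j,C\setminus X_j\|_H\leq\|X,C\setminus X\|_K.\]
We check them in each coordinate, one $H$-orbit of pairs at a time; this also shows that the sums are finite. The $H$-orbit of $(x,y)$ is the disjoint union of the $K$-orbits of the pairs $h^{-1}(x,y)$, for $hK\in H/K$. If $x\in C$ and $y\in C^*$, it contributes $f(x)$ to each side of the equality. If $x,y\in C$, it contributes $\max(f(x)-f(y),0)$ to the second sum. This is at most the number of cosets $hK$ with $x\in hX$ and $y\notin hX$, which is its contribution to the last term.
\end{proof}

Call two edges of $\delta C$ \emph{linked} if their initial vertices are at distance at most $\ell$. The classes of the equivalence relation that this generates on $\delta C$ are the \emph{tracks} of $C$.

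\begin{lem}\label{lem:tracks}
Let $C$ be a minimal cut and let $K\leq H$ have infinite index. Then no non-empty $K$-invariant union of tracks of $C$ is $K$-finite.
\end{lem}
\begin{proof}
Suppose $t$ is such a union and is $K$-finite. A closed path crosses $\delta C$ an even number of times, counting both directions. If its length is at most $\ell$, these crossings all belong to one track, so it crosses $t$ an even number of times. By the choice of $\ell$, every closed path crosses $t$ an even number of times. Hence there is a unique partition $\{T,T^*\}$ of $G$ such that the edges between $T$ and $T^*$ are those of $t$ and their reverses. Both parts are non-empty coarse complementary components of $H$.

By thickness, there is a connected set $U$ that avoids the endpoints of $\delta C$ and satisfies $H\subseteq N_b(U)$ for some $b$. Name the parts so that $U\subseteq T^*$. Each point of $T\cap N_r(H)$ is joined to $U$ by a path of length at most $r+b$, and this path crosses $t$. So $T\cap N_r(H)$ is $K$-finite. No $k\in K$ exchanges $T$ and $T^*$, for otherwise $H=(H\cap T)\cup k(H\cap T)$ would be $K$-finite. Thus $T$ is $K$-small.

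After exchanging $C$ and $C^*$ if necessary, the $K$-small set $X=T\cap C$ is non-empty. No edge joins $X$ to $C\setminus X$, because every edge leaving $T$ has an endpoint in $C^*$. By the first coordinate of Lemma \ref{lem:coarea}, no edge joins $X$ to $C^*$ either. This contradicts the connectedness of the Cayley graph.
\end{proof}

\subsection{Nested Translates}

\begin{prop}\label{prop:nested}
If $C$ is a minimal cut and $g\notin\Comm_G(H)$, then $C$ and $gC$ are nested.
\end{prop}
\begin{proof}
Put $H'=gHg^{-1}$ and $K=H\cap H'$. By (H3), $K$ has infinite index in both $H$ and $H'$. Applying (H2) to $g$ and to $g^{-1}$, choose $A\in\{C,C^*\}$ and $B\in\{gC,gC^*\}$ such that $A\cap gH$ is $H$-finite and $B\cap H$ is $H'$-finite. A point of $B\cap N_r(H)$ is within $r$ of $B\cap H$ or of an endpoint of $\delta B$. So $B\cap N_r(H)$ is both $H$-finite and $H'$-finite. By \eqref{eq:orbits} and the symmetric argument,
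\begin{equation}\label{eq:corner}
B\cap N_r(H)\text{ and }A\cap N_r(H')\text{ are $K$-finite for every }r.
\end{equation}

Put $X=A\cap B$ and $Z=A^*\cap B^*$. We will show that $X$ is empty. An edge of $\delta X$ either lies in $\delta A$ and starts in $B$, or lies in $\delta B$ and starts in $A$. By \eqref{eq:corner}, $\delta X$ is $K$-finite and $X$ is $K$-small with respect to both $H$ and $H'$. Lemma \ref{lem:coarea}, applied to $A$ and to $B$, gives
\begin{align*}
\|X,B\setminus A\|_K+\|X,Z\|_K&\leq\|X,A\setminus B\|_K,\\
\|X,A\setminus B\|_K+\|X,Z\|_K&\leq\|X,B\setminus A\|_K.
\end{align*}
Adding these, we get $\|X,Z\|_K=(0,0)$. That is,
\begin{equation}\label{eq:far}
\text{no point of $X$ is within distance $R$ of $Z$.}
\end{equation}

Suppose $X\neq\emptyset$. Then $\delta X\neq\emptyset$, so by symmetry we may assume that some edge of $\delta A$ starts in $X$. The union of the tracks of $A$ that contain such an edge is $K$-invariant, so by Lemma \ref{lem:tracks} it is not $K$-finite. On the other hand, the edges of $\delta A$ that end in $B$ form a $K$-finite set by \eqref{eq:corner}, and all other edges of $\delta A$ end in $Z$. Hence there is a sequence $\epsilon_0,\dots,\epsilon_q$ in $\delta A$, with consecutive edges linked, such that $\epsilon_0$ starts in $X$ and $\epsilon_q$ ends in $Z$. Choose one with $q$ least.

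For $0<i<q$, the edge $\epsilon_i$ neither starts in $X$ nor ends in $Z$. It therefore runs from $A\setminus B$ to $B\setminus A$, and lies in $\delta A\cap\delta(B^*)$. By \eqref{eq:orbits}, this set has at most $m^2$ orbits under $K$. No two of these $\epsilon_i$ are in the same orbit: if $\epsilon_i=k\epsilon_j$ with $i<j$ and $k\in K$, then $\epsilon_0,\dots,\epsilon_i,k\epsilon_{j+1},\dots,k\epsilon_q$ would be a shorter sequence of the same kind. Thus $q\leq m^2+1$. The start of $\epsilon_0$ is then within $q\ell+1\leq R$ of the end of $\epsilon_q$, contradicting \eqref{eq:far}.
\end{proof}

\subsection{The Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By (H1) there is a minimal cut $C$. Thick sets are deep, so $C$ is a non-trivial $H$-almost invariant set. Proposition \ref{prop:nested} shows that Theorem \ref{thm:niblo} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
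Since $n\geq1$, the group $G$ is of type $FP_2^{\Z_2}$. Let $H$ be given by Proposition \ref{prop:subgroup}. By Theorem \ref{thm:criterion}, $G$ splits over a subgroup commensurable to $H$. This subgroup is at finite Hausdorff distance from $H$, and hence from $W$.
\end{proof}

\appendix
\section{From Nested Translates to a Tree}\label{app}

For completeness we prove Theorem \ref{thm:niblo} when $H$ also satisfies (H3), which is the case used above. The approach is that of \cite{Nib} and \cite{Pet}: Sageev's graph \cite{Sag} turns $C$ into a set with finite coboundary, to which the following structure tree theorem applies.

\begin{thm}[{\cite[II.1.5 and II.2.20]{DD}}]\label{thm:DD}
Let $G$ act on a connected graph $Y$, not necessarily locally finite, and let $S\subseteq VY$ have finite coboundary. Then there is a $G$-tree $\mathcal T$ and an equivariant map $\phi:VY\to V\mathcal T$ such that the preimage of every half-tree has finite non-empty coboundary, and $S$ is a finite Boolean combination of such preimages.
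\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:niblo}, assuming \textup{(H3)}]
Choose a connected neighbourhood $N=N_r(H)$ that contains the endpoints of $\delta C$. If $N\cap gN=\emptyset$, then $gN$ misses some $A\in\{C,C^*\}$ and $N$ misses some $B\in\{gC,gC^*\}$. The corner $A\cap B$ has empty coboundary and so is empty. Hence the elements $g$ for which $C$ and $gC$ are not nested lie in finitely many double cosets $HgH$. These are contained in $\Comm_G(H)$, so each is a finite union of left cosets of $H$. Thus $C$ is nested with all but finitely many members of $\Sigma=\{gC,gC^*\mid g\in G\}$.

For $x\in G$, put $v_x=\{A\in\Sigma\mid x\in A\}$. As $\delta C$ is $H$-finite, only finitely many members of $\Sigma$ separate two adjacent points, so any two of the sets $v_x$ have finite symmetric difference. Let the vertices of $Y$ be the sets $v\subseteq\Sigma$ that contain one member of each pair $\{A,A^*\}$, have no two disjoint members, and have finite symmetric difference with $v_1$. Join two vertices if they differ on exactly one pair. The graph $Y$ is connected, since one moves from $u$ towards $v$ by replacing a minimal member of $u\setminus v$ with its complement.

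Let $S=\{v\mid C\in v\}$. The endpoints of an edge leaving $S$ agree on every pair other than $\{C,C^*\}$, and the member that they choose meets both $C$ and $C^*$. This determines the choice for every pair nested with $C$. So $S$ has finite coboundary. Take $\mathcal T$ and $\phi$ from Theorem \ref{thm:DD}, and subdivide $\mathcal T$ to remove inversions.

The stabiliser of $\{C,C^*\}$ preserves the $H$-finite set of endpoints of $\delta C$, so it contains $H$ with finite index. It also permutes the finitely many edges between $S$ and its complement. Hence edge stabilisers of $Y$ are commensurable to conjugates of $H$. The same holds for $\mathcal T$: the stabiliser of an edge of $\mathcal T$ permutes the corresponding finite coboundary in $Y$, and contains the pointwise stabiliser of each edge in it. By Bass--Serre theory, it remains to show that $G$ fixes no vertex of $\mathcal T$.

Suppose $G$ fixes $o$. For an edge $e$ of $\mathcal T$, the set of $x$ such that $e$ separates $o$ from $\phi(v_x)$ is $\{x\mid x^{-1}e\subseteq[o,\phi(v_1)]\}$, a finite union of right cosets of the stabiliser of $e$. So one of $C$ and $C^*$, say $C$, is covered by finitely many cosets $L_ix_i$ of edge stabilisers. If a group is covered by finitely many cosets of subgroups, then one of these subgroups has finite index \cite{Neu}. For each $y\in C$, the set $Hy\subseteq C$ therefore meets some $L_ix_i$ with $[H:H\cap L_i]<\infty$. By (H3), such an $L_i$ is commensurable to $H$, so $HL_ix_i$ is $H$-finite. Hence $C$ is $H$-finite, a contradiction.
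\end{proof}

\end{document}
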